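\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\T}{\Theta}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Hodge Theory and $\Q$-Smoothings]{Hodge Theory and Obstructions to $\Q$-Smoothing of $\Q$-Factorial Terminal Threefolds}
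\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $\Q$-factorial terminal threefold with nef and big anticanonical divisor which has no $\Q$-smoothing, and a second one with torsion canonical divisor. Both have Gorenstein index two. Hence the smoothing theorems of Minagawa and of Namikawa--Steenbrink for $\Q$-factorial Gorenstein threefolds do not extend to higher index. The obstruction comes from compact surfaces in the canonical cover. We show that, for weak $\Q$-Fano and $\Q$-Calabi--Yau threefolds with ordinary terminal singularities, there is no other obstruction, which gives a necessary and sufficient condition for the existence of a $\Q$-smoothing. The two examples are obtained from an explicit weighted complete intersection with an involution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Whether the singularities of a projective threefold can be deformed away often depends on its Weil divisors. The model for this is Friedman's work \cite{friedman} on a Calabi--Yau threefold $X$ with nodes $p_1,\dots,p_k$. If $C_i$ is the curve over $p_i$ in a small resolution, then a first order deformation of $X$ smoothing all the nodes exists exactly when there is a relation
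\[
\lambda_1[C_1]+\dots+\lambda_k[C_k]=0,\qquad \lambda_i\neq 0\ \text{ for all } i,
\]
in homology (see also \cite{tian}). When $X$ is $\Q$-factorial all the classes $[C_i]$ vanish, and the condition is automatic. Namikawa and Steenbrink \cite{ns} proved that, in fact, every $\Q$-factorial Calabi--Yau threefold with Gorenstein terminal singularities is smoothable. Minagawa \cite{min2} proved the same when $-K_X$ is nef and big. In both cases the conclusion can fail if $X$ is not $\Q$-factorial \cite{nam1,min2}.

The threefolds produced by the Minimal Model Program are $\Q$-factorial and terminal, but usually not Gorenstein. Terminal quotient singularities are rigid, so the most one can ask for is a \emph{$\Q$-smoothing}: a deformation over a disc whose general fibre has only quotient singularities. The problem of deciding when a projective terminal threefold has a $\Q$-smoothing is posed in \cite{min1}. We consider it for \emph{weak $\Q$-Fano} threefolds, where $-K_X$ is nef and big, and for \emph{$\Q$-Calabi--Yau} threefolds, where $K_X$ is torsion.

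Let us recall what is known. A terminal singularity is called \emph{ordinary} if it is not of type $cAx/4$. Sano \cite{sano1,sano2} proved that a terminal threefold with ample $-K_X$ has a $\Q$-smoothing if its singularities are ordinary, and that in general only one singularity of type $cAx/4$, called $A_{1,2}/4$, might survive. The same holds for a $\Q$-Calabi--Yau threefold \emph{whose canonical cover is $\Q$-factorial} \cite{min1,sano2}. For weak $\Q$-Fano threefolds, deformations are unobstructed \cite{sano3}, and there are partial results on $\Q$-smoothings in \cite{takagi,sano3}. To our knowledge it has remained open, in both classes, whether $\Q$-factoriality of $X$ itself is enough, as it is in the Gorenstein case. Our first result says that it is not.

\begin{thm}\label{thm.examples}
Let $\mathsf{A}$ be the terminal singularity
\[
\{\xi\eta=zw\}/\mu_2,\qquad (\xi,\eta,z,w)\mapsto(-\xi,-\eta,w,z).
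\]
\begin{enumerate}
\item There is a $\Q$-factorial weak $\Q$-Fano threefold $X$, with $2K_X$ Cartier and $(-K_X)^3=1/2$, having three points of type $\mathsf{A}$ which persist in every small one-parameter deformation.
\item There is a $\Q$-factorial $\Q$-Calabi--Yau threefold $X'$, with $2K_{X'}\sim 0$, having six points of type $\mathsf{A}$ which persist in every small one-parameter deformation.
\end{enumerate}
In particular, neither $X$ nor $X'$ has a $\Q$-smoothing.
\end{thm}

All the singularities of these threefolds are ordinary, so the phenomenon has nothing to do with $cAx/4$ points. The threefold $X$ is a crepant model of the quotient of
\[
\{\,zw=ab,\quad b^2+g^3+ta(z^2-w^2)=t^2a^4\,\}\subset\PP(1,1,2,2,2,3)
\]
by an involution.

The reason behind Theorem \ref{thm.examples} is Hodge-theoretic. On the smooth locus one has $\T_X\cong\Omega^2_X\otimes\omega_X^{-1}$. Linear conditions on first order deformations therefore come from $(1,1)$-classes twisted by $\omega_X$. These are divisor classes on a cyclic cover $V$ of $X$ (or of the complement of a pluri-anticanonical divisor) on which the canonical sheaf becomes trivial. They lie in an eigenspace of the Galois group which the divisors of $X$ need not control. Call a point $p\in X$ \emph{frozen} if $V$ has nodes over $p$, and some combination of compact surfaces of $V$ in this eigenspace fails to be $\Q$-Cartier exactly over $p$ (see Definition \ref{def.frozen}). Our second result shows that such points are the only obstruction.

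\begin{thm}\label{thm.criterion}
Let $X$ be a weak $\Q$-Fano or a $\Q$-Calabi--Yau threefold with ordinary terminal singularities. Then $X$ has a $\Q$-smoothing if and only if it has no frozen point.
\end{thm}

No factoriality is assumed here, on $X$ or on its cover. For Gorenstein Calabi--Yau threefolds a necessary and sufficient condition is due to Namikawa \cite{nam2}, and our proof of Theorem \ref{thm.criterion} builds on the local results of \cite{ns} and on their use with cyclic covers in \cite{min1,sano1}. One consequence (Corollary \ref{cor.positive}) is that a $\Q$-factorial weak $\Q$-Fano threefold with ordinary singularities has a $\Q$-smoothing unless its anticanonical morphism contracts a surface to a non-Gorenstein point. Theorem \ref{thm.examples} shows that this exception is needed. We do not decide the case of $A_{1,2}/4$ points, and so the conjecture of Alt{\i}nok, Brown and Reid \cite{abr}, which concerns ample $-K_X$, is left open.

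\section{The Deformation Module of a Terminal Threefold}\label{sec.T1}
In this section we prove Theorem \ref{thm.criterion}. We work over $\C$, and local statements refer to the analytic topology.

\subsection{A Short Review of Canonical Covers}\label{sec.review}
A terminal threefold germ $(X,p)$ of index $r$ is the quotient of its index one cover $(U,q)$ by an action of $\mu_r$ which is free away from $q$. The germ $(U,q)$ is either smooth or an isolated compound Du Val point $\{f=0\}\subset\C^4$, and $p$ is ordinary exactly when $U$ is smooth or $f$ can be chosen invariant \cite{mori}. We say that $p$ is \emph{nodal} if $(U,q)$ is a node, that is, an ordinary double point. A nodal point is not a quotient singularity. We will use the following facts.
\begin{enumerate}
\item Every deformation of $(X,p)$ is the quotient of an equivariant deformation of $(U,q)$, and the sheaves $\of(jK)$ commute with restriction to the fibres \cite[\S 6]{ksb}, \cite[\S 4]{nam1}.
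\item The Kuranishi space of a weak $\Q$-Fano threefold is smooth \cite[Theorem 1.2]{sano3}, and so is that of a $\Q$-Calabi--Yau threefold \cite[Theorem A]{nam1}.
\item Let $(U,q)$ be a singular isolated compound Du Val point, and $\widehat U\to U$ a good resolution with exceptional divisor $E$. Then $H^1(\widehat U,\Omega^1(\log E)(-E))\neq0$ unless $q$ is a node \cite[Theorem 2.2]{ns}.
\end{enumerate}
As in \cite{min1}, we include in the definition of a $\Q$-Calabi--Yau threefold that $H^1(\of)$ vanishes on its global canonical cover. (If it does not, the cover is smooth and there is nothing to deform.)

For the rest of the section $X$ is a weak $\Q$-Fano or a $\Q$-Calabi--Yau threefold, and $X^\circ$ is its smooth locus. Fix $m$ with $mK_X$ Cartier, and a section $\sigma\in H^0(X,\of_X(-mK_X))$ with divisor $B$, as follows. In the $\Q$-Calabi--Yau case, $m$ is the order of $K_X$ and $B=\emptyset$. In the weak $\Q$-Fano case, we take $m\geq2$ with $|-mK_X|$ free, and $\sigma$ general. Then $B$ is smooth and misses both $\Sing X$ and the two-dimensional fibres of the anticanonical morphism. The section $\sigma$ defines a $\mu_m$-cover
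\[
\pi\colon Y=\Spec\bigoplus_{j=0}^{m-1}\of_X(jK_X)\longrightarrow X .
\]
It is totally ramified along $B'=\pi^{-1}(B)$, and near each point over $\Sing X$ it is the index one cover. We have
\begin{equation}\label{eq.vanishing}
H^1(Y,\of_Y)=H^2(Y,\of_Y)=0,
\end{equation}
by Serre duality and, in the weak $\Q$-Fano case, Kawamata--Viehweg vanishing.

Put $V=Y\smallsetminus B'$. It carries a tautological generator $\Omega$ of $\omega_V$, and a local section $s$ of the summand $\of_X(K_X)$ corresponds to the function $\pi^*s/\Omega$. Let $\chi$ be the character of this summand. It is faithful, and $\gamma^*\Omega=\chi(\gamma)^{-1}\Omega$ for $\gamma\in\mu_m$.

Let $L_q$ be the link of a point $q\in V$. A Weil divisor $D$ has a first Chern class
\[
\cl_q(D)\in H^2(L_q,\C),
\]
which vanishes if and only if $D$ is $\Q$-Cartier at $q$. We extend $\cl_q$ linearly to complex combinations of divisors. At a node, $L_q\cong S^2\times S^3$, and planes in the two rulings give opposite generators of $H^2(L_q,\Z)$.

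\begin{dfn}\label{def.frozen}
A nodal point $p\in X$ is \emph{frozen} if there is a complex linear combination $D$ of compact surfaces in $V$ such that $\gamma^*D=\chi(\gamma)D$ for all $\gamma\in\mu_m$, and
\[
\{q\in V:\ \cl_q(D)\neq0\}=\pi^{-1}(p).
\]
\end{dfn}

\subsection{$T^1$ and Divisor Classes}
Let $(U,q)=\{f=0\}$ be a singular isolated compound Du Val point, with $U$ a small contractible Stein representative and $U^\circ=U\smallsetminus\{q\}$. Its deformation module
\[
T^1_U\cong\of_{U,q}/J_f\cong H^1(U^\circ,\T)
\]
is cyclic. After trivializing $\omega_U$, local duality identifies the dual module with
\[
\Ext^1(\T_U,\of_U)\cong H^1(U^\circ,\Omega^1).
\]
The socle of this module is spanned by the functional $\varepsilon$ of evaluation at $q$. In particular every nonzero submodule contains $\varepsilon$.

\begin{lem}\label{lem.local}
Let $\widehat U\to U$ be a good resolution, and let $D\in\Pic(\widehat U)\otimes\C$ have class $\dlog D\in H^1(\widehat U,\Omega^1)$.
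\begin{enumerate}
\item The class $\varepsilon$ extends to $H^1(\widehat U,\Omega^1)$.
\item The restriction $\dlog D|_{U^\circ}$ vanishes if and only if $\cl_q(D)=0$.
\item If $\dlog D|_{U^\circ}$ is a nonzero multiple of $\varepsilon$, then $q$ is a node.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the exceptional divisor, and put
\[
M=H^1(\widehat U,\Omega^1(\log E)(-E)),\qquad M'=H^1(\widehat U,\Omega^1(\log E)).
\]
We first check that both inject into $H^1(U^\circ,\Omega^1)$. The two kernels are quotients of the groups $H^1_E$ of these sheaves, which are dual to $H^2(\widehat U,\Omega^2(\log E))$ and to $H^2(\widehat U,\Omega^2(\log E)(-E))$ respectively. The latter is zero by Steenbrink's vanishing theorem \cite{st2}, which gives $H^j(\widehat U,\Omega^i(\log E)(-E))=0$ for $i+j>3$. The former then injects into $H^2(E,\Omega^2(\log E)|_E)$. Now
\[
H^j(E,\Omega^i(\log E)|_E)\cong\Gr_F^iH^{i+j}(L_q,\C)
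\]
by \cite{st1}, and $H^4(L_q,\C)=0$ because $L_q$ is a simply connected $5$-manifold. So we may write $M\subset M'\subset H^1(U^\circ,\Omega^1)$.

The singularity is rational, hence $\Pic(\widehat U)=H^2(\widehat U,\Z)=H^2(E,\Z)$. If $\cl_q(D)=0$, it follows that $D$ is a combination of components of $E$, and so $\dlog D|_{U^\circ}=0$. Moreover, the image of $H^2(E)$ in $H^2(L_q)$ is a Hodge substructure of type $(1,1)$, so it injects into $\Gr^1_FH^2(L_q,\C)$. The restriction map $M'\to\Gr_F^1H^2(L_q,\C)$ kills $M$, and sends $\dlog D$ to the class of $\cl_q(D)$. Therefore
\begin{equation}\label{eq.implications}
\dlog D|_{U^\circ}\in M\ \Longrightarrow\ \cl_q(D)=0\ \Longrightarrow\ \dlog D|_{U^\circ}=0 .
\end{equation}
This proves (2).

If $q$ is not a node, then $M\neq0$, so $\varepsilon\in M$. This gives (1) in that case, since $\Omega^1(\log E)(-E)\subset\Omega^1$. Together with \eqref{eq.implications} it also gives (3). If $q$ is a node, then $H^1(U^\circ,\Omega^1)$ is one-dimensional. By (2) it is spanned by the class of a plane, and this extends to $\widehat U$.
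\end{proof}

We return to $X$. Since $X$ is Cohen--Macaulay with isolated singularities, its space of first order deformations is $T^1_X=H^1(X^\circ,\T_X)$. Let $p$ be an ordinary point which is not smooth or a quotient singularity, with index one cover $\{f=0\}$. A first order deformation of $X$ induces an equivariant deformation $f+\epsilon h$ of the cover, and we obtain a linear form
\[
\ev_p\colon T^1_X\to\C
\]
by evaluating $h$ at the origin. As $f$ is invariant, the local functional $\varepsilon$ is invariant and is nonzero on $T^1_{X,p}=(T^1_U)^{\mu_r}$.

\begin{lem}\label{lem.global}
If $\ev_p=0$, then $p$ is frozen.
\end{lem}

\begin{proof}
Consider the exact sequence of local cohomology
\[
H^1(X^\circ,\T_X)\to\bigoplus_{x\in\Sing X}H^2_x(\T_X)\to H^2(X,\T_X),
\]
in which $H^2_x(\T_X)=T^1_{X,x}$. By Serre duality and local duality, the transpose of the second map is the localization map
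\[
\Ext^1(\T_X,\omega_X)\to\bigoplus_x\Ext^1_{\of_{X,x}}(\T_{X,x},\omega_{X,x}).
\]
The functional which is $\varepsilon$ at $p$ and zero at the other points kills the image of $T^1_X$, so it comes from $\Ext^1(\T_X,\omega_X)$. Restricting to $X^\circ$, we get a class in $H^1(X^\circ,\Omega^1_X\otimes\omega_X)$. Since $\omega_X$ is the $\chi$-eigensheaf of $\pi_*\of_Y$, pulling back gives a class
\[
\theta\in H^1(\pi^{-1}(X^\circ),\Omega^1)
\]
in the $\chi$-eigenspace. On a punctured neighbourhood of a point over $p$ it is a nonzero multiple of $\varepsilon$. Around the other points over $\Sing X$ it is zero.

Let $\widehat Y\to Y$ be an equivariant good resolution. By Lemma \ref{lem.local}(1) and the Mayer--Vietoris sequence, $\theta$ extends to $H^1(\widehat Y,\Omega^1)$, and we can take the extension in the $\chi$-eigenspace. By \eqref{eq.vanishing},
\[
H^1(\widehat Y,\Omega^1)=H^2(\widehat Y,\C)=\Pic(\widehat Y)\otimes\C ,
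\]
so the extension is $\dlog D$ for a class $D$ in the $\chi$-eigenspace. Parts (2) and (3) of Lemma \ref{lem.local} show that $p$ is nodal, and that $\cl_q(D)\neq0$ exactly for $q\in\pi^{-1}(p)$.

It remains to represent $D$ by compact surfaces in $\widehat V=\widehat Y\smallsetminus B'$. This is clear if $B=\emptyset$. In the weak $\Q$-Fano case, $\mu_m$ acts trivially on $B'$ and $\chi\neq1$, so $D$ restricts to zero in $H^2(B',\C)$. Thus $D$ comes from
\[
H^2_c(\widehat V,\C)\cong H_4(\widehat V,\C).
\]
The Stein factorization of the anticanonical morphism gives a proper birational map $\psi\colon\widehat V\to A$ onto a normal affine threefold. The sheaves $R^1\psi_*\C$ and $R^2\psi_*\C$ have supports of dimension at most one, and $R^3\psi_*\C$ has finite support. By Artin vanishing and the Leray spectral sequence, $H^4(\widehat V,\C)$ injects into $H^0(A,R^4\psi_*\C)$. Hence $H_4(\widehat V,\C)$ is spanned by the surfaces in the fibres of $\psi$.

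Finally we push the resulting combination of compact surfaces forward to $V$, and project it to the $\chi$-eigenspace. Neither step changes the classes $\cl_q$.
\end{proof}

\subsection{Periods and Obstructions}
In the other direction, a frozen point is obstructed to all orders. The proof is the usual computation of the period of a vanishing cycle (compare \cite{tian}), carried out on the open variety $V$.

\begin{lem}\label{lem.persist}
Let $p\in X$ be frozen, and let $\mathcal X\to\Delta$ be a deformation of $X$ over a disc. Then for all small $\tau\in\Delta$ the fibre $X_\tau$ has a singular point near $p$ isomorphic to $(X,p)$.
\end{lem}

\begin{proof}
We have $H^1(X,\of_X(-mK_X))=0$, so $\sigma$ extends to a section of $\of_{\mathcal X}(-mK_{\mathcal X/\Delta})$ after shrinking $\Delta$. By fact (1) of Section \ref{sec.review}, we obtain an equivariant deformation $V_\tau$ of $V$ with a relative generator $\Omega_\tau$ of the canonical sheaf, of character $\chi^{-1}$.

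Let $D$ be as in Definition \ref{def.frozen}. On the smooth locus of $V$, represent its Chern class by a closed $2$-form $\delta$ which vanishes outside a compact neighbourhood of the support of $D$. Take a larger compact domain with smooth boundary, and remove small balls around the singular points in it. What is left is a compact manifold with boundary in the smooth locus, so it can be moved smoothly into the fibres $V_\tau$. Stokes' theorem gives
\[
\sum_qI_q(\tau)=0,\qquad\text{where}\quad I_q(\tau)=\int_{L_q}\delta\wedge\Omega_\tau .
\]
The number $I_q(\tau)$ depends only on $\cl_q(D)$ and on the cohomology class of $\Omega_\tau$ on $L_q$. It therefore vanishes unless $\pi(q)=p$. The characters of $D$ and $\Omega_\tau$ are inverse to each other, so all the remaining terms are equal. Hence $I_q(\tau)=0$ for $q$ over $p$.

Near such a point $q$, the equivariant Morse lemma with parameters writes the family as $Q(x)=s(\tau)$. Here $Q$ is a nondegenerate quadratic form in four variables, the stabilizer of $q$ acts linearly, and $s(0)=0$. Suppose $s(\tau)\neq0$. The Poincar\'e dual of $\cl_q(D)$ in $H_3(L_q,\C)$ is homologous in the Milnor fibre to a fixed nonzero multiple of the vanishing sphere. The form $\Omega_\tau$ is a unit times the standard residue form, whose integral over that sphere is a nonzero constant times $s(\tau)$. So
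\[
I_q(\tau)=s(\tau)\,(c+o(1))\qquad\text{as }\tau\to0,
\]
with $c\neq0$. It follows that $s$ is identically zero.
\end{proof}

We can now prove the criterion.

\begin{proof}[Proof of Theorem \ref{thm.criterion}]
If $X$ has a frozen point, it has no $\Q$-smoothing by Lemma \ref{lem.persist}. If it has none, then all the forms $\ev_p$ are nonzero by Lemma \ref{lem.global}. Choose a vector in $T^1_X$ on which none of them vanishes. The Kuranishi space is smooth, so this vector is tangent to a deformation over a disc. At each non-quotient singular point, the induced deformation of the index one cover is
\[
f(x)+\tau h(x,\tau)=0,\qquad h(0,0)\neq0 .
\]
Its total space is smooth, hence so are its fibres for small $\tau\neq0$. Thus $X_\tau$ has only quotient singularities.
\end{proof}

\begin{cor}\label{cor.positive}
Let $X$ be a $\Q$-factorial weak $\Q$-Fano threefold with ordinary singularities, and let $X\to\overline X$ be the morphism to its anticanonical model. If no surface is contracted to a point where $K_{\overline X}$ is not Cartier, then $X$ has a $\Q$-smoothing.
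\end{cor}

\begin{proof}
An irreducible compact surface in $V$ lies over a single point of $\overline X$, since the image of $X\smallsetminus B$ is affine. By assumption $K_{\overline X}$ is Cartier at that point, so $\pi$ is a trivial cover near the corresponding fibre. The surface is then a copy of a divisor of $X$, and so it is $\Q$-Cartier. Hence no point is frozen.
\end{proof}

\begin{rmk}
If $-K_X$ is ample, then $V$ is affine and has no compact surfaces. If $X$ is $\Q$-Calabi--Yau and $Y$ is $\Q$-factorial, then all the classes $\cl_q(D)$ vanish. So Theorem \ref{thm.criterion} contains the $\Q$-smoothing theorems for ordinary singularities in \cite{sano1} and \cite{min1}.
\end{rmk}

\section{$\Q$-Factorial Threefolds with Frozen Points}
The involution defining the singularity $\mathsf{A}$ exchanges the two rulings of the node. So $\mathsf{A}$ is analytically $\Q$-factorial, although its cover is not. We will construct a threefold with three such points, together with three compact surfaces in the cover whose local classes are linearly independent.

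\subsection{A Weighted Complete Intersection with an Involution}
Give $\PP(1,1,2,2,2,3)$ the coordinates $(t,a,g,z,w,b)$, and let $W$ be defined by
\[
f_1=zw-ab=0,\qquad f_2=b^2+g^3+ta(z^2-w^2)-t^2a^4=0 .
\]
Both equations are invariant under the involution
\[
\iota\colon(t,a,g,z,w,b)\mapsto(t,-a,g,w,z,-b).
\]
We write $P_a,P_z,P_w$ for the coordinate points, and $o$ for the coordinate point of $t$.

\begin{lem}\label{lem.W}
The variety $W$ is a normal threefold with $\omega_W\cong\of_W(-1)$ and $(-K_W)^3=1$. Moreover:
\begin{enumerate}
\item Its singular locus consists of the terminal points $P_z,P_w$ of index two and of two curves $C_+,C_-$, which meet at $o$ and $P_a$. At all their other points $W$ is the product of a line and an $A_2$ singularity.
\item The involution exchanges $P_z$ with $P_w$, and $C_+$ with $C_-$. Its fixed locus consists of $o$ and the curve $\Phi=W\cap\{t=z-w=0\}$, which meets $\Sing W$ only at $P_a$.
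\end{enumerate}
\end{lem}

\begin{proof}
In the chart $a=1$ we have $b=zw$, and $W$ becomes
\begin{equation}\label{eq.charta}
\alpha\beta+g^3=0,\qquad \alpha=z^2-t,\quad\beta=w^2+t .
\end{equation}
The differentials $d\alpha$ and $d\beta$ never vanish, so the singular locus in this chart is $\{\alpha=\beta=g=0\}$. It is the union of the curves
\[
C_\pm=\{g=0,\ t=z^2,\ w=\pm iz\},
\]
each of which is completed by the point $o$. Along them $d\alpha$ and $d\beta$ are independent except at $P_a$. In this chart $\iota$ acts by $(t,g,z,w)\mapsto(-t,g,w,z)$, so it exchanges the two curves.

On the locus $a=0$ of the affine cone we have $zw=b^2+g^3=0$ and
\[
df_1=w\,dz+z\,dw-b\,da,\qquad df_2=2b\,db+3g^2dg+t(z^2-w^2)\,da .
\]
These are independent if $b\neq0$. If $b=0$, they are independent unless $z=w=0$ or $t=0$, which leaves the points $o,P_z,P_w$. The only points of $W$ with nontrivial isotropy are $P_z$ and $P_w$. At $P_z$ we eliminate $w=ab$ and multiply $t$ by a unit, to get the terminal singularity
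\[
\{ta+b^2+g^3=0\}\big/\tfrac12(1,1,1,0)
\]
in the coordinates $(t,a,b,g)$. Thus the affine cone is a complete intersection which is regular in codimension one, and so it is normal. Adjunction gives $\omega_W\cong\of_W(4+6-11)$, and the degree is $4\cdot6/(2^3\cdot3)=1$.

A fixed point with $t\neq0$ has $a=b=z-w=0$, and the equations force it to be $o$. If $t=a=b=0$, the point is $P_z$ or $P_w$, and these are exchanged. If $t=0$ and $(a,b)\neq(0,0)$, the point is fixed exactly when $\iota$ acts on it as $-1\in\C^*$, that is, when $z=w$. On $\Phi$ the condition $g=0$ singles out $P_a$.
\end{proof}

\subsection{A Crepant Model}
We modify $W$ in two equivariant steps. First, let $W_1\to W$ be the weighted blow-up of $o$ with weights
\[
\operatorname{wt}(a,g,z,w,b)=(2,3,3,3,4).
\]
Over the chart $t=1$, the variety $W_1$ is the quotient of
\begin{equation}\label{eq.blowup}
zw=ab,\qquad b^2+a(z^2-w^2)-a^4+eg^3=0,\qquad (a,g,z,w,b)\neq0,
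\end{equation}
by $\C^*$, where the new coordinate $e$ has weight $-1$. The exceptional divisor is $E=\{e=0\}$.

\begin{lem}\label{lem.W1}
The variety $W_1$ is normal and $W_1\to W$ is crepant. The curves of singularities of $W_1$ are the strict transforms of $C_\pm$ and, disjoint from these, two compact curves $\Gamma_z,\Gamma_w\subset E$. There are no other singular points on $E$. Along the four curves $W_1$ is the product of a line and an $A_2$ singularity, with the following exceptions:
\begin{enumerate}
\item the point $\Gamma_z\cap\Gamma_w$, where $W_1$ is $\{xy=z^3w^3\}$ and $\iota(x,y,z,w)=(-x,-y,w,z)$;
\item the two points $C_\pm\cap E$, where $W_1$ is $\{\alpha\beta+eg^3=0\}\subset\C^4$;
\item the point $P_a$.
\end{enumerate}
The point in \textup{(1)} is the only fixed point of $\iota$ on $E$.
\end{lem}

\begin{proof}
\emph{The chart $g=1$.} The second equation of \eqref{eq.blowup} eliminates $e$. We are left with the quotient of $\{zw=ab\}$ by $\mu_3$, acting with weights $(2,1,0,0)$ on $(a,b,z,w)$. With $x=a^3$ and $y=b^3$, the chart is
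\[
xy=z^3w^3 .
\]
It is singular along $\Gamma_z=\{x=y=z=0\}$ and $\Gamma_w=\{x=y=w=0\}$, both of which lie in $E$. The involution acts as stated and fixes only the origin. For later use we note that
\begin{equation}\label{eq.e}
a^2e=(x-z^2)(x+w^2).
\end{equation}

\emph{The chart $a=1$.} Eliminating $b=zw$ gives
\[
(z^2-1)(w^2+1)+eg^3=0,
\]
modulo the free action of $\mu_2$ which changes the signs of all four coordinates. The singular locus is $\{z^2=1,\ w^2=-1,\ g=0\}$. Modulo $\mu_2$ it consists of two lines with coordinate $e$, which are the strict transforms of $C_\pm$. Taking $\alpha=z^2-1$ and $\beta=w^2+1$ as local coordinates gives (2). Here $\iota$ acts by $(z,w)\mapsto\pm i(w,z)$, so a fixed point would have $z=w=0$. There is no such point on $E$.

\emph{The remaining points.} If $a=g=0$, then $b=0$ and $zw=0$. This gives two points of $E$, which are exchanged by $\iota$ and complete $\Gamma_z$ and $\Gamma_w$. Consider the one with $z=1$. The equations eliminate $w$ and, locally, $a$. So the germ is the quotient of $\C^3$ by $\mu_3$, acting with weights $(2,1,0)$ on $(e,b,g)$. This is the product of a line and an $A_2$ singularity.

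These descriptions show that $W_1$ is normal. They also show that each component of $E$ meets the chart $a=1$, and has $e$ as a local equation at its general point. The equations $f_1,f_2$ have weighted orders $6$ and $8$ at $o$, so the discrepancy of each component is
\[
(2+3+3+3+4)-6-8-1=0 .\qedhere
\]
\end{proof}

Now let $W_2\to W_1$ be the blow-up of the reduced curve $\Gamma_z\cup\Gamma_w\cup C_+\cup C_-$, and let $F\subset W_2$ be the fibre over $o$.

\begin{lem}\label{lem.W2}
The threefold $W_2$ is terminal and $W_2\to W$ is crepant. The singular points of $W_2$ on $F$ are five nodes $p_0,p_1,p_2,q_+,q_-$. The involution exchanges $q_+$ and $q_-$. Its fixed points on $F$ are $p_0,p_1,p_2$, and their images in $W_2/\iota$ are of type $\mathsf{A}$.
\end{lem}

\begin{proof}
One blow-up of an $A_2$ point gives its minimal resolution. So $W_2$ is smooth and crepant over the points where $W_1$ is a product. We go through the exceptions in Lemma \ref{lem.W1}.

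At the point (1), put $u=zw$. The centre has ideal $(x,y,u)$, and the map to the surface $\{xy=u^3\}$ is flat. Hence the blow-up is the pull-back of the minimal resolution of that surface. It is covered by the three charts
\begin{equation}\label{eq.nodes}
\xi_j\eta_j=zw,\qquad \xi_j=x/u^j,\quad\eta_j=u^{j+1}/x\qquad(j=0,1,2).
\end{equation}
On each of them $\iota$ acts by $(\xi_j,\eta_j,z,w)\mapsto(-\xi_j,-\eta_j,w,z)$. The origin $p_j$ is the only singular point of the chart, and also its only fixed point.

At the points (2) the centre has ideal $(\alpha,\beta,g)$. The charts of $\alpha$ and $\beta$ are smooth. In the chart of $g$, with $\alpha=g\alpha'$ and $\beta=g\beta'$, we find
\begin{equation}\label{eq.q}
\alpha'\beta'+eg=0 .
\end{equation}
This gives the nodes $q_\pm$.

Near $P_a$, equation \eqref{eq.charta} presents $W_1$ as the hypersurface $z^2+w^2=\alpha+\beta$ in the product of $\C^2$ and the surface $\{\alpha\beta+g^3=0\}$. It is flat over that surface, and the centre has ideal $(\alpha,\beta,g)$. So $W_2$ is given by the same equation over the minimal resolution. There the function $\alpha+\beta$ has a reduced divisor. Hence $W_2$ has only isolated $cA$ singularities over $P_a$, and these are terminal.

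In all cases the fibres of $W_2\to W_1$ have dimension at most one. So every exceptional divisor dominates one of the four curves, and is crepant.
\end{proof}

The next computation is the heart of the construction. In the chart \eqref{eq.nodes}, identify $H^2(L_{p_j},\Z)$ with $\Z$ by giving the plane $\{\xi_j=z=0\}$ the class $1$. The divisors of $z$ and of $\eta_j$ show that $\{\eta_j=z=0\}$ has class $-1$, and that $\{\eta_j=w=0\}$ has class $1$.

\begin{lem}\label{lem.matrix}
There are compact surfaces $S_1,S_2,S_3\subset F$ whose local classes are
\[
\begin{array}{c|rrr}
 & p_0 & p_1 & p_2\\ \hline
S_1 & 1 & -1 & 0\\
S_2 & 0 & 1 & -1\\
S_3 & -1 & -1 & 0
\end{array}
\]
The determinant of this matrix is $-2$.
\end{lem}

\begin{proof}
Let $S_1$ and $S_2$ be the two exceptional divisors over the compact curve $\Gamma_z$. The first is $\{\xi_0=z=0\}$ in chart $0$ and $\{\eta_1=z=0\}$ in chart $1$, and it misses $p_2$. The second is $\{\xi_1=z=0\}$ in chart $1$ and $\{\eta_2=z=0\}$ in chart $2$, and it misses $p_0$. This gives the first two rows.

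By \eqref{eq.e}, the closure of the surface $\{x=z^2,\ y=zw^3\}$ is a component of $E$. Let $S_3$ be its strict transform. On $S_3$ we have
\[
\xi_0=z^2,\qquad \eta_1=w^2,\qquad \xi_2w^2=1 .
\]
The last equation shows that $p_2\notin S_3$. In charts $0$ and $1$ respectively,
\[
\ddiv(\xi_0-z^2)=S_3+\{\xi_0=z=0\},\qquad \ddiv(\eta_1-w^2)=S_3+\{\eta_1=w=0\}.
\]
So $S_3$ has class $-1$ at both $p_0$ and $p_1$.
\end{proof}

The surface $S_3$ also passes through $q_+$ and $q_-$, and it is not $\Q$-Cartier there. These two nodes will disappear when we make the quotient $\Q$-factorial.

\subsection{The Case of a Weak $\Q$-Fano Threefold}

\begin{lem}\label{lem.quotient}
The threefold $W_2/\iota$ has canonical singularities, and it is terminal near $F/\iota$. Its anticanonical divisor is nef and big, of degree $1/2$, and twice this divisor is Cartier. It has a Weil divisor which is not $\Q$-Cartier at the image of $q_\pm$.
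\end{lem}

\begin{proof}
The involution fixes no divisor of $W$ or of $W_2$ pointwise, by Lemmas \ref{lem.W} and \ref{lem.W2}. So both quotient maps are \'etale in codimension one, and $W_2/\iota\to W/\iota$ is crepant. The divisor $-K_{W/\iota}$ is ample of degree $1/2$. Near $F/\iota$, the singularities of $W_2/\iota$ are one node and three points of type $\mathsf{A}$, all terminal.

By Lemma \ref{lem.W2}, $W$ is canonical. Hence $W/\iota$ is canonical, of index at most two, wherever $\iota$ acts freely. Along $\Phi$ the sheaf $\omega_W$ is invertible. At a general point of each component of $\Phi$ the involution has eigenvalues $(1,-1,-1)$, so it acts trivially on $\omega_W|_\Phi$. Thus $W/\iota$ is log terminal with Cartier canonical divisor along the image of $\Phi$, and so it is canonical there. This proves the first two assertions.

The functions $\alpha,\beta$ of \eqref{eq.charta} are defined along all of $C_+\smallsetminus\{o\}$. So there are two distinct exceptional prime divisors over $C_+$, on which $(\alpha,\beta)$ vanish to orders $(2,1)$ and $(1,2)$. In the chart \eqref{eq.q} they are the planes $\{g=\alpha'=0\}$ and $\{g=\beta'=0\}$. Let $R$ be one of them. Its conjugate $\iota(R)$ lies over $C_-$, so it misses $q_+$. Hence $R+\iota(R)$ is not $\Q$-Cartier at $q_+$, and its image in $W_2/\iota$ is the required divisor.
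\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.examples}(1)]
A canonical threefold has a projective crepant modification which is terminal and $\Q$-factorial \cite[Theorems 6.23 and 6.25]{km}. Let $X\to W_2/\iota$ be one. By Lemma \ref{lem.quotient}, $X$ is a $\Q$-factorial weak $\Q$-Fano threefold, with $2K_X$ Cartier and $(-K_X)^3=1/2$. Over a neighbourhood of $F/\iota$ the modification is small.

Let $N_2\subset W_2$ be the preimage of a small invariant contractible neighbourhood of $o$, and let $N$ be the normalization of $N_2\times_{W_2/\iota}X$. Then $N/\iota$ is an open subset of $X$, and $N\to N_2$ is an equivariant small projective modification. It is an isomorphism away from the five nodes. Over each node it is either an isomorphism or one of the two small resolutions. At $p_j$ the involution exchanges the two small resolutions, so $N\to N_2$ is an isomorphism there. At $q_\pm$ it is not an isomorphism, by Lemma \ref{lem.quotient} and the $\Q$-factoriality of $X$. Therefore
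\[
\Sing N=\{p_0,p_1,p_2\}.
\]

Fix $j$. By Lemma \ref{lem.matrix}, some combination $S$ of the strict transforms of $S_1,S_2,S_3$ has nonzero local class at $p_j$ and at no other point of $N$. For $j=0,1,2$ one can take, respectively,
\[
S_1-S_3,\qquad S_1+S_3,\qquad S_1+2S_2+S_3 .
\]
The involution acts by $-1$ on the local class groups of the three nodes. So the anti-invariant divisor $S-\iota(S)$ has the same property.

We compare $N$ with the cover $V$ of Section \ref{sec.review}; note that $m$ is even. The residue form $\Omega_o$ of the complete intersection $(W,o)$ is anti-invariant, and it generates $\omega_N$. The function $\sigma\cdot\Omega_o^m$ is a unit on the germ $(W,o)/\iota$, so it has an $m$-th root there. It follows that the part of $V$ over $N/\iota$ is a disjoint union of $m/2$ copies of $N$. They are permuted transitively by $\mu_m$, and the stabilizer of each is generated by $\iota$, with $\chi(\iota)=-1$. Place $S-\iota(S)$ on one copy and project it to the $\chi$-eigenspace. The result satisfies Definition \ref{def.frozen} for the image of $p_j$ in $X$.

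So the images of $p_0,p_1,p_2$ are frozen, and they persist by Lemma \ref{lem.persist}.
\end{proof}

\subsection{The Case of a $\Q$-Calabi--Yau Threefold}
The argument above takes place in a neighbourhood of $F$, so it carries over to a double cover branched away from $F$.

\begin{proof}[Proof of Theorem \ref{thm.examples}(2)]
The invariant forms $t^2,a^2,g,z+w$ of degree two have no common zero on $W$. Let $\ell$ be a general linear combination of them. Adding a coordinate $h$ of weight one, put
\[
W'=\{f_1=f_2=h^2-\ell=0\},
\]
and extend $\iota$ by $h\mapsto h$. The weighted complete intersection $W'$ has trivial canonical sheaf and $H^1(W',\of_{W'})=0$. The double cover $W'\to W$ is branched along $\{\ell=0\}$, is the index one cover over $P_z$ and $P_w$, and is \'etale elsewhere.

Let $W_2'$ be the normalization of $W_2$ in the function field of $W'$. By Bertini's theorem, the divisor $\{\ell=0\}$ on $W_2$ is smooth and misses both $F$ and the singular points. So $W_2'$ is terminal and crepant over $W'$, and it contains two disjoint copies of $N_2$, each preserved by $\iota$.

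The other fixed points of $\iota$ lie over $\Phi$. There $\iota$ acts as $-1\in\C^*$, which forces $h=0$. So they are finitely many smooth points of $W'_2$, and their images are of type $\frac12(1,1,1)$. Hence $W'_2/\iota$ is terminal, and its canonical divisor has order two.

Let $X'\to W_2'/\iota$ be a small projective $\Q$-factorial modification. The canonical cover of $X'$ is a small modification of $W_2'$, so it has $H^1(\of)=0$. Thus $X'$ is a $\Q$-Calabi--Yau threefold. The divisor of Lemma \ref{lem.quotient} pulls back to $W_2'/\iota$, and so, as before, the copies of $q_\pm$ are resolved in the cover and the copies of the $p_j$ are not. On each of the two copies, the divisors $S-\iota(S)$ of the previous proof show that the three points of type $\mathsf{A}$ are frozen. We conclude by Lemma \ref{lem.persist}.
\end{proof}

\begin{rmk}
Riemann--Roch gives a check on both constructions. A point of type $\mathsf{A}$ contributes two points $\frac12(1,1,1)$ to the basket, and the image of $P_z$ contributes three. So the basket of $X$ has nine such points, and
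\[
h^0(X,-K_X)=\tfrac12(-K_X)^3+3-\tfrac94=1 ,
\]
which corresponds to the section $a$. For $X'$, the curve $\Phi$ has degree two, so $\ell$ vanishes at four of its points. The basket then has $12+4=16$ points $\frac12(1,1,1)$, as it must for a $\Q$-Calabi--Yau threefold of index two.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{abr} S.~Alt{\i}nok, G.~Brown and M.~Reid, \emph{Fano 3-folds, K3 surfaces and graded rings}, Contemp. Math. \textbf{314} (2002), 25--53.

\bibitem{friedman} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem{km} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{ksb} J.~Koll\'ar and N.~I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

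\bibitem{min1} T.~Minagawa, \emph{Deformations of $\Q$-Calabi--Yau 3-folds and $\Q$-Fano 3-folds of Fano index 1}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 397--414.

\bibitem{min2} T.~Minagawa, \emph{Deformations of weak Fano 3-folds with only terminal singularities}, Osaka J. Math. \textbf{38} (2001), 533--540.

\bibitem{mori} S.~Mori, \emph{On 3-dimensional terminal singularities}, Nagoya Math. J. \textbf{98} (1985), 43--66.

\bibitem{nam1} Y.~Namikawa, \emph{On deformations of Calabi--Yau 3-folds with terminal singularities}, Topology \textbf{33} (1994), 429--446.

\bibitem{nam2} Y.~Namikawa, \emph{Stratified local moduli of Calabi--Yau threefolds}, Topology \textbf{41} (2002), 1219--1237.

\bibitem{ns} Y.~Namikawa and J.~H.~M.~Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

\bibitem{sano1} T.~Sano, \emph{On deformations of $\Q$-Fano 3-folds}, J. Algebraic Geom. \textbf{25} (2016), 141--176.

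\bibitem{sano2} T.~Sano, \emph{On deformations of $\Q$-Fano threefolds II}, arXiv:1403.0212.

\bibitem{sano3} T.~Sano, \emph{Deformations of weak $\Q$-Fano 3-folds}, arXiv:1512.09209.

\bibitem{st1} J.~H.~M.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 513--536.

\bibitem{st2} J.~H.~M.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\bibitem{takagi} H.~Takagi, \emph{On classification of $\Q$-Fano 3-folds of Gorenstein index 2. II}, Nagoya Math. J. \textbf{167} (2002), 157--216.

\bibitem{tian} G.~Tian, \emph{Smoothing 3-folds with trivial canonical bundle and ordinary double points}, in Essays on mirror manifolds, International Press, 1992, 458--479.

\end{thebibliography}

\end{document}
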